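\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[When the noncommutative direct method closes]{When the noncommutative direct method closes: a classification of dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct method of Li, Shen, Yu and Zhang looks for noncommutative (NC) polynomials in the derivatives of a quasi-Wronskian that vanish identically. We determine, for arbitrary polynomial dispersion relations, exactly when such a polynomial exists. It exists if and only if the span of the dispersion polynomials contains polynomials of degrees $1,2,3$ or of degrees $1,2,4,5$. The first case gives the NC Kadomtsev--Petviashvili (ncKP) equation. In the second we construct an explicit equation, which has no linear term and does not involve $t_3$. In all other cases the derivatives generate a free algebra, and every candidate equation fails for matrix seed functions of an explicit size. In particular, $(t_1,t_2,t_3)$ is the only triple of times that carries an equation, and symmetric quasi-Grammians satisfy no single-field polynomial CKP equation valid for all matrix sizes.
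\end{abstract}

\maketitle

\section{Introduction}

In Hirota's direct method a soliton equation is an identity among the derivatives of a determinant \cite{hirota04}. One may therefore choose a Wronskian, prescribe dispersion relations for its entries, and search for the equation that it satisfies. When the entries do not commute, determinants are replaced by quasi-determinants \cite{gelfand05}. Quasi-Wronskian solutions of the ncKP hierarchy go back to Etingof, Gelfand and Retakh \cite{etingof97}, and Gilson and Nimmo \cite{gilson07} found a closed rule for their derivatives. Li, Shen, Yu and Zhang \cite{li25} turned this rule into a way of constructing equations. They combine derivatives of a quasi-Wronskian $v$ so that the linear terms cancel, and then add products of derivatives to cancel the rest. This recovers the ncKP equation in $t_1,t_2,t_3$ and the NC Date--Jimbo--Kashiwara--Miwa (ncDJKM) equation in $t_1,\dots,t_4$. They give no criterion for the second step to succeed, and they propose the NC CKP hierarchy as a further application.

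Here we supply the criterion, for any family of dispersion relations $\partial_\tau\theta=P(\partial_{t_1})\theta$ with $P$ a polynomial, and with no bound on the order or degree of the equation. \emph{The quasi-Wronskians satisfy a nonzero NC polynomial differential equation in the chosen variables if and only if the polynomials $P$ span a space containing the degrees $1,2,3$ or the degrees $1,2,4,5$.} The commutative situation is very different, since there any three independent flows carry an equation.

The closest earlier work is that of Dimakis and M\"uller-Hoissen. They gave functional forms of the whole potential ncKP hierarchy \cite{dmh07}, one of which we use, and related the hierarchy to identities among quasi-symmetric functions \cite{dmh05,dmh10}. In \cite{dmh09} they wrote its odd flows, and the matrix CKP reduction, as systems for two fields. They found that the usual single-field BKP and CKP reductions lead to extra constraints in the NC case. Earlier, Olver and Sokolov \cite{olver98} had observed that the Sawada--Kotera equation has no NC version. These negative results concern equations of a prescribed form, and they leave open an elimination of the second field at higher order. More recently, Blower and Malham \cite{blower25} verified the whole hierarchy by direct substitution, and Zhang, Li and Shen \cite{zhang26} extended the direct method to two components. To our knowledge, neither the classification nor the equation \eqref{new} below has appeared before.

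The paper is arranged as follows.
\begin{itemize}
\item In Section 2 we define closed equations and obtain the required members of the ncKP hierarchy from the derivative rule.
\item In Section 3 we eliminate $t_3$ and construct a closed equation for the degrees $1,2,4,5$ (Theorem \ref{thm_exist}).
\item In Section 4 we prove that there are no further cases. The classification is Theorem \ref{thm_main}, and we apply it to equations in three variables and to the CKP reduction.
\end{itemize}

\section{NC Integrable Equations from Quasi-determinants}

We write $\partial_m=\partial/\partial t_m$, and subscripts on $v$ denote derivatives, so that $v_{112}=\partial_1^2\partial_2v$. We set $[A,B]=AB-BA$ and $\{A,B\}=AB+BA$. The polynomials $h_i(t)$ are defined by
\[
\sum_{i\ge0}h_i(t)y^i=e^{\xi(t,y)},\qquad \xi(t,y)=\sum_{m\ge1}t_my^m .
\]
They satisfy $\partial_mh_i=h_{i-m}$, where $h_i=0$ for $i<0$.

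\subsection{Preliminary: quasi-Wronskians and closed equations}
Let $\Theta=(\theta_1,\dots,\theta_n)$ be a row of seed functions, smooth or formal, with values in a unital associative $\C$-algebra and satisfying
\begin{equation}\label{disp}
\partial_m\theta_j=\partial_1^m\theta_j,\qquad m=1,2,\dots
\end{equation}
Assume that $\widehat\Theta=(\partial_1^{i-1}\theta_j)_{i,j=1}^n$ is invertible. For $i,j\geq0$ put
\[
Q^{i,j}=\begin{vmatrix}\widehat\Theta&e_{n-j}\\ \partial_1^{n+i}\Theta&\boxed{0}\end{vmatrix}
=-(\partial_1^{n+i}\Theta)\,\widehat\Theta^{-1}e_{n-j},
\]
where $e_k$ is the $k$th unit column and $e_k=0$ for $k\le0$. We call $v=Q^{0,0}$ a quasi-Wronskian of order $n$. By \cite{gilson07} (see also \cite[Proposition 3.1]{li25}),
\begin{equation}\label{rule}
\partial_mQ^{i,j}=Q^{i+m,j}-Q^{i,j+m}+\sum_{k=0}^{m-1}Q^{i,k}Q^{m-1-k,j},
\end{equation}
and quasi-Grammians obey the same rule.

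The flow with dispersion polynomial $P(y)=\sum_{m\ge1}c_my^m$ is $\sum_m c_m\partial_m$. A constant term in $P$ would only rescale the seeds and would not affect $v$. A family of dispersion relations thus determines a linear subspace
\[
\cT\subset\operatorname{span}_\C(\partial_1,\partial_2,\dots),
\]
possibly of infinite dimension. Its \emph{degree set} $S$ is the set of degrees of the polynomials attached to its nonzero elements. The space $\cT$ has a basis
\begin{equation}\label{basis}
D_s=\partial_s+\sum_{m<s}c_{s,m}\partial_m,\qquad s\in S.
\end{equation}
For a partition $\lambda$ with parts in $S$, put $D_\lambda=D_{\lambda_1}D_{\lambda_2}\cdots$, with $D_\emptyset=1$. Let $\cF_S$ be the free unital associative $\C$-algebra on symbols $X_\lambda$ indexed by these partitions. We give $X_\lambda$ the weight $|\lambda|+1$, and the weight of $F\in\cF_S$ is the largest weight of its monomials. Let $F(v)$ be the result of substituting $D_\lambda v$ for $X_\lambda$.

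\begin{definition}
A \emph{closed equation} in $\cT$ for quasi-Wronskians of order $n$ is a nonzero $F\in\cF_S$ such that $F(v)=0$ for every quasi-Wronskian of order $n$ whose seeds are complex square matrices of any size.
\end{definition}

A change of basis in $\cT$ is an invertible linear change of the $X_\lambda$, so the existence of a closed equation depends only on $\cT$ and $n$. Any equation in the flows $\cT$ obtained by cancellation from \eqref{rule} is a closed equation.

\subsection{ncKP hierarchy}
Put $\chi_k=h_k(\partial_1,\partial_2/2,\partial_3/3,\dots)$ and $H_k=\chi_kv$. The system \eqref{func} below is the form of the potential ncKP hierarchy given in \cite[Section 4.1]{dmh07}. We include a derivation from \eqref{rule}.

\begin{proposition}
If the $Q^{i,j}$ satisfy \eqref{rule}, then $v=Q^{0,0}$ and $r=Q^{1,0}$ satisfy
\begin{equation}\label{func}
\chi_kr=H_{k+1}-vH_k,\qquad k\ge1.
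\end{equation}
\end{proposition}

\begin{proof}
Let $Q=(Q^{i,j})_{i,j\ge0}$. Let $\Lambda$ be the shift matrix, $(\Lambda Q)^{i,j}=Q^{i+1,j}$, and let $O$ be the matrix whose only nonzero entry is a $1$ in position $(0,0)$. Put $Q^+=\sum_k\zeta^k\chi_kQ$ and $G=(1-\zeta\Lambda)^{-1}$. At each order in $\zeta$, all matrix products below are finite sums. By \eqref{rule},
\[
\frac{dQ^+}{d\zeta}=\sum_{m\ge1}\zeta^{m-1}\partial_mQ^+=\Lambda GQ^++Q^+T,\qquad T=G^\top OGQ^+-\Lambda^\top G^\top .
\]
Set $E=(1-\zeta\Lambda-\zeta QO)Q^+-Q(1-\zeta\Lambda^\top)$. Since $(1-\zeta\Lambda^\top)T=OGQ^+-\Lambda^\top$, we get
\[
\frac{dE}{d\zeta}=ET+QO(G-1-\zeta\Lambda G)Q^+=ET .
\]
As $E$ vanishes at $\zeta=0$, it vanishes identically. Its $(0,0)$ entry, together with $v_1=r-Q^{0,1}+v^2$, gives
\[
v^+-v-\zeta v_1=\zeta(r^+-r)+\zeta v(v^+-v).
\]
The coefficient of $\zeta^{k+1}$ is \eqref{func}.
\end{proof}

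Put $\ell_k=\partial_kr+v\,\partial_kv$. Apply Newton's identity $\partial_k=k\chi_k-\sum_{m=1}^{k-1}\partial_m\chi_{k-m}$ to $r$ and use \eqref{func}. This gives
\[
\ell_k=kH_{k+1}-\sum_{m=1}^{k-1}\partial_mH_{k+1-m}+\sum_{m=1}^{k-1}(\partial_mv)H_{k-m}.
\]
Newton's identity for $k+1$, applied to $v$, simplifies this to
\begin{equation}\label{ell}
\ell_k=\partial_{k+1}v+\partial_1\partial_kv-H_{k+1}+\sum_{m=1}^{k-1}(\partial_mv)H_{k-m}.
\end{equation}
On the other hand, the definition of $\ell_k$ implies
\begin{equation}\label{cross}
\partial_1\ell_k-\partial_k\ell_1=[v_1,v_k].
\end{equation}
The cases $k=2,3,4$ are expanded in Appendix A. For $k=2$ we obtain the ncKP equation
\begin{equation}\label{kp}
v_{13}=N:=\tfrac34v_{22}+\tfrac14v_{1111}-\tfrac32\{v_1,v_{11}\}+\tfrac32[v_1,v_2].
\end{equation}
For $k=3$ we obtain the ncDJKM equation
\begin{equation}\label{djkm}
2v_{23}+4[v_1,v_3]=M:=3v_{14}-v_{1112}+[v_1,v_{111}]+3\partial_1\{v_1,v_2\}.
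\end{equation}
These are the two equations constructed in \cite{li25}. For $k=4$ we obtain
\begin{equation}\label{plus}
\begin{split}
\{v_{11},v_3\}=K_+:={}&-\tfrac65v_{15}+\tfrac34v_{24}+\tfrac38v_{1122}+\tfrac3{40}v_{111111}+\tfrac32[v_1,v_4]-\{v_1,N\}\\
&-\partial_1\Big(\tfrac12\{v_1,v_{111}\}+\tfrac34\big(v_{11}^2+v_2^2+[v_2,v_{11}]\big)\Big).
\end{split}
\end{equation}

\section{Construction of a Closed Equation without $t_3$}

\subsection{Elimination of $v_3$}
The expressions $N$, $M$ and $K_+$ contain no $t_3$-derivative. Differentiate \eqref{djkm} with respect to $t_1$, and use $v_{13}=N$ and $v_{123}=\partial_2N$. The result is
\begin{equation}\label{minus}
[v_{11},v_3]=K_-:=\tfrac14\partial_1M-\tfrac12\partial_2N-[v_1,N].
\end{equation}
We now know both the commutator and the anticommutator of $v_3$ with $v_{11}$. In any associative algebra,
\[
[a,\{a,b\}]=a^2b-ba^2=\{a,[a,b]\}.
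\]
Taking $a=v_{11}$ and $b=v_3$, we arrive at
\begin{equation}\label{new}
\boxed{\;[v_{11},K_+]=\{v_{11},K_-\}.\;}
\end{equation}
This equation has weight $10$, has no linear term, and involves only $t_1,t_2,t_4,t_5$. It is not the zero polynomial, because the monomial $v_{11}v_{15}$ has coefficient $-6/5$ on the left and does not occur on the right.

\subsection{General dispersion relations}
If $S\supset\{1,2,3\}$, then $\cT$ contains $\partial_1,\partial_2,\partial_3$, and \eqref{kp} is a closed equation in $\cT$.

If $S\supset\{1,2,4,5\}$, we can choose the basis \eqref{basis} so that
\[
D_1=\partial_1,\quad D_2=\partial_2,\quad D_4=\partial_4+\alpha\partial_3,\quad D_5=\partial_5+\beta\partial_3
\]
for some $\alpha,\beta\in\C$. The times $t_4,t_5$ enter $M$ and $K_+$ only through $v_{14}$, $v_{15}$ and $v_{24}+2[v_1,v_4]$. By \eqref{kp} and \eqref{djkm},
\begin{equation}\label{deform}
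\begin{gathered}
v_{14}=D_4v_1-\alpha N,\qquad v_{15}=D_5v_1-\beta N,\\
v_{24}+2[v_1,v_4]=D_4v_2+2[v_1,D_4v]-\tfrac12\alpha M .
\end{gathered}
\end{equation}
Substitute the first relation into $M$, and then the other two into $K_+$. Equation \eqref{new} becomes a polynomial in the $D_\lambda v$, in which $X_{(1,1)}X_{(5,1)}$ still has coefficient $-6/5$. We have proved the following.

\begin{theorem}\label{thm_exist}
If the degree set of $\cT$ contains $\{1,2,3\}$ or $\{1,2,4,5\}$, then $\cT$ carries a closed equation. It is \eqref{kp} in the first case, and \eqref{new} with the substitutions \eqref{deform} in the second. The equation holds for every solution of \eqref{func} in every associative $\C$-algebra, and hence for quasi-Wronskians and quasi-Grammians of every order.
\end{theorem}

\section{Classification of the Dispersion Relations}

In Sections 4.1--4.3 we assume that
\begin{equation}\label{hyp}
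S\not\supset\{1,2,3\}\qquad\text{and}\qquad S\not\supset\{1,2,4,5\}.
\end{equation}
We show that the derivatives of one universal quasi-Wronskian admit no linear relation, even with left coefficients from a larger free algebra. Removing the first letter of each word turns this into a question about commutative polynomials.

\subsection{A universal seed function}
Let $\cB=\C\langle a_1,a_2,\dots\rangle$ be the free algebra in which $a_i$ has weight $i$, and let $\cB^+=\bigoplus_{j\geq1} a_j\cB$. The series
\begin{equation}\label{seed}
\theta=1+\sum_{i\ge1}a_ih_i(t)\in\cB[[t]]
\end{equation}
satisfies \eqref{disp}. Its quasi-Wronskian of order one is $\phi=-(\partial_1\theta)\theta^{-1}$.

Let $\cR=\C[p_s:s\in S]$ be the commutative polynomial ring in which $p_s$ has weight $s$. Let $\cR^+$ consist of the polynomials with no constant term. For $g\in\cR$, let $g(\partial)$ be obtained by putting $p_s=\partial_s$, and define
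\[
\sigma(g)=g(\partial)\theta^{-1}\big|_{t=0},\qquad \nu(g)=g(\partial)\phi\big|_{t=0}.
\]
Write $p\pm[y]=(p_s\pm y^s)_{s\in S}$, and define $g^{[j]}\in\cR$ by $g(p+[y])=\sum_{j\ge0}g^{[j]}y^j$. Since $\partial_s\circ e^{\xi}=e^{\xi}\circ(\partial_s+y^s)$, every series $\Phi$ satisfies
\[
g(\partial)(h_j\Phi)\big|_{t=0}=g^{[j]}(\partial)\Phi\big|_{t=0}.
\]
Apply this to $\phi=-\sum_{j\ge0}a_{j+1}h_j\theta^{-1}$ and to $\theta^{-1}=1-\sum_{j\ge1}a_jh_j\theta^{-1}$. For $g\in\cR^+$ we obtain
\begin{equation}\label{rec}
\nu(g)=-\sum_{j\ge1}a_j\,\sigma(g^{[j-1]}),\qquad \sigma(g)=-\sum_{j\ge1}a_j\,\sigma(g^{[j]}).
\end{equation}
Together with $\sigma(1)=1$, this shows that $\sigma$ preserves weight and that $\nu$ raises it by one.

Define a graded left ideal of $\cB$ and a graded subspace of $\cR$ by
\[
\cI=\cB\,\nu(\cR^+),\qquad \cJ=\{g\in\cR:\sigma(g)\in\cI\}=\bigoplus_{w\geq 0}\cJ_w .
\]
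The ideal $\cI$ is zero in weights $0$ and $1$, whereas $\sigma(1)=1$ and, if $1\in S$, $\sigma(p_1)=-a_1$. Hence $\cJ_0=\cJ_1=0$.

\begin{lemma}\label{lem_strip}
\textup{(i)} If $f\in\cR^+$ and $\nu(f)\in\cB^+\cI$, then $f^{[j]}\in\cJ$ for all $j\ge0$.

\textup{(ii)} If $g\in\cJ_w$ with $w\ge2$, then there is $\tilde g\in\cR$, homogeneous of weight $w-1$, such that all coefficients of
\begin{equation}\label{defect}
g(p+[y])-g(p)-y\,\tilde g(p+[y]),
\end{equation}
as a polynomial in $y$, lie in $\bigoplus_{k<w}\cJ_k$.
\end{lemma}

\begin{proof}
Since $\cB$ is free, an element $\sum_ja_jb_j$ lies in $\cB^+\cI=\bigoplus_ja_j\cI$ if and only if every $b_j$ lies in $\cI$. So (i) follows from \eqref{rec}.

For (ii), note that $\cI=\nu(\cR^+)+\cB^+\cI$. Hence there is $\tilde g$ of weight $w-1$ with
\[
\sigma(g)-\nu(\tilde g)=-\sum_{j\ge1}a_j\,\sigma\big(g^{[j]}-\tilde g^{[j-1]}\big)\in\cB^+\cI .
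\]
Thus $g^{[j]}-\tilde g^{[j-1]}\in\cJ_{w-j}$ for all $j\ge1$, and these are the coefficients of \eqref{defect}.
\end{proof}

\subsection{Independence of the derivatives}
The hypothesis \eqref{hyp} enters only through the next lemma.

\begin{lemma}\label{lem_key}
If $\{1,2\}\not\subset S$, then $\cJ=0$. If $\{1,2\}\subset S$, then every element of $\cJ$ vanishes under the substitution $p_1=-x$, $p_2=-x^2$.
\end{lemma}

\begin{proof}
Put $d_s=\partial/\partial p_s$ for $s\in S$, and $d_s=0$ for $s\notin S$. We use induction on the weight. Let $g\in\cJ_w$ with $w\ge2$, and take $\tilde g$ from Lemma \ref{lem_strip}.

\emph{Case 1: $\{1,2\}\not\subset S$.} By induction, \eqref{defect} is zero. Replacing $p$ by $p-[y]$ gives
\[
g(p-[y])=g(p)-y\tilde g(p).
\]
Let $V=\sum_{s\geq1}sy^{s-1}d_s$ and $V'=\sum_{s\ge2}s(s-1)y^{s-2}d_s$. Differentiating twice in $y$ and shifting $p$ back, we get $V^2g=V'g$. The coefficient of $y^{s-2}$ is
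\begin{equation}\label{case1}
s(s-1)\,d_sg=\sum_{i+j=s}ij\,d_id_jg,\qquad s\ge2 .
\end{equation}
For $s=2$ this reads $2d_2g=d_1^2g$. One of $d_1,d_2$ is zero, so both sides vanish. For $s\ge3$, each term on the right of \eqref{case1} contains some $d_i$ with $2\le i<s$. Induction on $s$ gives $d_sg=0$ for all $s\ge2$. Thus $g$ is an affine function of $p_1$, and $g=0$ because $w\ge2$.

\emph{Case 2: $\{1,2\}\subset S$.} By \eqref{hyp}, $d_3=0$ and one of $d_4,d_5$ is zero. Write $p=(p_1,p_2,q)$ with $q=(p_s)_{s\in S,\,s\ge4}$, and put $\gamma(x,q)=g(-x,-x^2,q)$. By induction, \eqref{defect} vanishes at $p=(-x,-x^2,q)$. Put $x=y-\delta$ and replace $q$ by $q-[y]$. Then
\begin{equation}\label{case2}
\gamma(y-\delta,\,q-[y])=g\big(\delta,\delta(2y-\delta),q\big)-y\,\tilde g\big(\delta,\delta(2y-\delta),q\big).
\end{equation}
On the right, the coefficient of $\delta^k$ has degree at most $k+1$ in $y$. On the left it equals $(-1)^k\Gamma_k/k!$, where $\Gamma_k(y,q)=(\partial_x^k\gamma)(y,q-[y])$. This observation and the chain rule give
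\[
\deg_y\Gamma_k\le k+1,\qquad \Gamma_{k+1}=(\partial_y+U)\Gamma_k,\qquad U=\sum_{s\ge4}sy^{s-1}d_s .
\]
We use these relations for $k=0,1,2$.

First, $\Gamma_0=A(q)+yB(q)$, where $A$ and $B$ are homogeneous of weights $w$ and $w-1$.

Next, $\Gamma_1=B+U(A+yB)$ has degree at most $2$ in $y$, while $U(A+yB)$ is divisible by $y^3$. Hence $U(A+yB)=0$ and $\Gamma_1=B$. In coefficients,
\begin{equation}\label{AB}
s\,d_sA+(s-1)\,d_{s-1}B=0,\qquad s\ge4 .
\end{equation}

Finally, $\Gamma_2=UB$ has degree at most $3$ in $y$, so $d_sB=0$ for $s\ge5$.

Now \eqref{AB} gives $d_sA=0$ for $s=4$ and for $s\ge6$. The only remaining relation is
\begin{equation}\label{last}
5\,d_5A+4\,d_4B=0 .
\end{equation}
One of $d_4,d_5$ is zero, so both terms vanish. Therefore $A$ and $B$ are constants. They are homogeneous of positive weight, so $A=B=0$. Thus $\Gamma_0=0$, and $\gamma=0$.
\end{proof}

If $4,5\in S$, then \eqref{last} has the nonzero solution $A=4p_5$, $B=-5p_4$. This is the point at which the argument detects the exceptional set $\{1,2,4,5\}$.

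For a nonempty partition $\lambda$ with parts in $S$, put $p_\lambda=p_{\lambda_1}p_{\lambda_2}\cdots$ and $\nu_\lambda=\nu(p_\lambda)$. To allow for an undifferentiated $v$, we adjoin a free letter $z$ of weight one and write $\cB_z=\C\langle z,a_1,a_2,\dots\rangle$.

\begin{proposition}\label{prop_free}
The elements $\nu_\lambda$, $\lambda\neq\emptyset$, are left linearly independent over $\cB$. The homomorphism $\cF_S\to\cB_z$ given by $X_\emptyset\mapsto z$ and $X_\lambda\mapsto\nu_\lambda$ is injective.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{min}
f\in\cR^+,\quad\nu(f)\in\cB^+\cI\quad\Longrightarrow\quad f=0 .
\end{equation}
By Lemma \ref{lem_strip}(i), all $f^{[j]}$ lie in $\cJ$. If $\{1,2\}\not\subset S$, then $f=f^{[0]}=0$ by Lemma \ref{lem_key}. Otherwise that lemma gives $f(y-x,\,y^2-x^2,\,q+[y])=0$ for all $x,y,q$. Every point with $p_1\ne0$ has this form, so again $f=0$.

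The next step is the usual cancellation argument in a free algebra (cf.\ \cite[Chapter 2]{cohn06}). Suppose that $\sum_\lambda c_\lambda\nu_\lambda=0$ is a nontrivial homogeneous relation of least weight, with $c_\lambda\in\cB$. Write $c_\lambda=\kappa_\lambda+\sum_ja_jc_{\lambda,j}$ with $\kappa_\lambda\in\C$. Then $\nu(\sum\kappa_\lambda p_\lambda)\in\cB^+\cI$, so all $\kappa_\lambda$ vanish by \eqref{min}. Comparing first letters gives $\sum_\lambda c_{\lambda,j}\nu_\lambda=0$ for each $j$. These relations have lower weight and are therefore trivial, a contradiction.

Now suppose that $c_\emptyset z+\sum_\lambda c_\lambda\nu_\lambda=0$ with coefficients in $\cB_z$. The words ending in $z$ give $c_\emptyset=0$. The algebra $\cB_z$ is a free right $\cB$-module, with basis $1$ and the words ending in $z$. Expanding the $c_\lambda$ in this basis shows that they vanish too.

Finally, let $F=\kappa+\sum_\lambda F_\lambda X_\lambda$ be a nonzero element of least degree in the kernel, where $\kappa\in\C$ and the sum includes $\lambda=\emptyset$. The part of weight zero gives $\kappa=0$. By the independence just proved, every $F_\lambda$ lies in the kernel. The $F_\lambda$ have lower degree, so they are all zero, a contradiction.
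\end{proof}

\subsection{Matrix seed functions}
Let $F\in\cF_S$ be nonzero of weight $\omega$. Let $F^\flat\in\cB_z$ be its image under
\[
X_\emptyset\mapsto z,\qquad X_\lambda\mapsto D_\lambda\phi\big|_{t=0}\quad(\lambda\ne\emptyset).
\]
The weight property of $\nu$ holds for derivatives in all the times. So, by \eqref{basis}, $D_\lambda\phi|_{t=0}$ equals $\nu_\lambda$ plus terms of lower weight. The part of $F^\flat$ of weight $\omega$ is therefore the image of the top-weight part of $F$ under the map of Proposition \ref{prop_free}. Hence $F^\flat$ is a nonzero polynomial of degree at most $\omega$.

The algebra of $d\times d$ complex matrices satisfies no nonzero polynomial identity of degree less than $2d$ (see \cite{amitsur50}). Take $d=\lfloor\omega/2\rfloor+1$. Then there are $d\times d$ matrices $z=Z$ and $a_i=A_i$, with $A_i=0$ for $i>\omega$, at which $F^\flat\ne0$. This condition is open, so we may assume that $C=-Z-A_1$ is invertible. From now on, $\theta$ and $\phi$ denote the corresponding specializations, and $A_0=I_d$. If $F$ does not involve $X_\emptyset$, we already have $F(\phi)\ne0$ at $t=0$.

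For $n\ge2$, take the seeds
\begin{gather*}
\theta_j=h_{j-1}I_d\quad(1\le j\le n-2),\qquad \theta_{n-1}=\sum_{i\ge0}h_iC^i,\\
\theta_n=-\sum_{k\ge0}C^{-k-1}\partial_1^k\sum_{i\ge0}A_ih_{i+n-2}.
\end{gather*}
They satisfy \eqref{disp}, and they are entire functions of any finite set of the times. The last sum is finite, and $(\partial_1-C)\partial_1^{n-2}\theta_n=\theta$.

Subtract $C$ times the penultimate block row of $\widehat\Theta$ from the last one. The result is block upper triangular, with diagonal blocks $I_d,\dots,I_d$, $C^{n-2}\theta_{n-1}$, $\theta$. So $\widehat\Theta$ is invertible near $t=0$. All the seeds are annihilated by
\[
(\partial_1+\phi)(\partial_1-C)\partial_1^{n-2}=\partial_1^n+(\phi-C)\partial_1^{n-1}+\cdots .
\]
The row of lower coefficients of this operator must then be $-(\partial_1^n\Theta)\widehat\Theta^{-1}$. Hence the quasi-Wronskian of these seeds is $v=\phi-C$. It satisfies $v(0)=-A_1-C=Z$, and $D_\lambda v=D_\lambda\phi$ for $\lambda\ne\emptyset$. Therefore
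\[
F(v)\big|_{t=0}=F^\flat(Z,A_1,A_2,\dots)\ne0 .
\]
Together with Theorem \ref{thm_exist}, this proves our main result.

\begin{theorem}\label{thm_main}
Let $\cT$ be any space of flows, with degree set $S$, and fix $n\ge2$. Then $\cT$ carries a closed equation for quasi-Wronskians of order $n$ if and only if
\[
S\supset\{1,2,3\}\qquad\text{or}\qquad S\supset\{1,2,4,5\}.
\]
If neither inclusion holds, then every nonzero $F\in\cF_S$ of weight $\omega$ is nonzero at $t=0$ on some quasi-Wronskian of order $n$ with matrix seeds of size $\lfloor\omega/2\rfloor+1$. Both statements also hold for $n=1$ if we consider only those $F$ that do not involve $X_\emptyset$.
\end{theorem}

The restriction for $n=1$ is needed, because quasi-Wronskians of order one satisfy the Burgers equation $v_2=v_{11}-2v_1v$. Quasi-Wronskians solve \eqref{func}, so the same two inclusions characterize the spaces $\cT$ in which all solutions of the potential ncKP hierarchy satisfy a common nonzero polynomial equation.

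\subsection{Equations in three variables}
Since $\dim\cT=|S|$, Theorem \ref{thm_main} has the following consequence.

\begin{coro}
For $n\geq2$, the only space of at most three flows that carries a closed equation is $\operatorname{span}(\partial_1,\partial_2,\partial_3)$.
\end{coro}

For scalar seeds, by contrast, every three-dimensional $\cT$ carries a nonzero commutative polynomial equation. Indeed, the number of derivatives $D_\lambda v$ with $|\lambda|\le w$ grows like $w^3$. By \eqref{rule} they are fixed polynomials in the $O(w^2)$ quantities $Q^{i,j}$ with $i+j\le w$, so they are algebraically dependent for large $w$. For example, in the scalar case \eqref{minus} becomes
\[
2v_{114}-v_{222}-v_{11112}+4\partial_1^2(v_1v_2)+4\partial_2(v_1v_{11})=0 .
\]
The corollary shows that NC quasi-Wronskians satisfy no polynomial equation in $t_1,t_2,t_4$, of this order or of any other.

\subsection{Quasi-Grammians and the CKP reduction}
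A quasi-Grammian of order one with matrix seeds is $v=-\Theta\Omega^{-1}\Xi^\top$. Here $\partial_m\Theta=\partial_1^m\Theta$, $\partial_m\Xi=(-1)^{m-1}\partial_1^m\Xi$ and
\begin{equation}\label{gram}
\partial_m\Omega=\sum_{k=0}^{m-1}(-1)^k(\partial_1^k\Xi^\top)(\partial_1^{m-1-k}\Theta).
\end{equation}
The choice $\Theta=\partial_1\theta$, $\Xi=I_d$, $\Omega=\theta$ gives $v=\phi$. So, for equations in the derivatives of $v$, the classification is the same for quasi-Grammians.

The CKP reduction keeps only the odd times and requires $\Xi=\Theta$ and $\Omega^\top=\Omega$. We then call $v$ a \emph{symmetric quasi-Grammian}. This smaller family might be expected to satisfy additional equations, but it does not.

\begin{coro}
No nonzero NC polynomial in the odd-time derivatives of $v$ of positive order vanishes on the complex symmetric quasi-Grammians of all matrix sizes.
\end{coro}

\begin{proof}
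Let $F$ be a nonzero polynomial in these derivatives. Theorem \ref{thm_main}, with $n=1$ and $S$ the set of odd numbers, gives a $d\times d$ seed $\theta$ with $F(\phi)\ne0$ at $t=0$. Set the even times to zero, and put
\[
\Pi=\begin{pmatrix}0&I_d\\I_d&0\end{pmatrix},\qquad X^\dagger=\Pi X^\top\Pi,\qquad
\Theta_0=\operatorname{diag}(\partial_1\theta,I_d),\qquad \Omega_0=\operatorname{diag}(\theta,\theta^\top).
\]
Then $\Theta_0^\dagger=\operatorname{diag}(I_d,\partial_1\theta^\top)$ and $\Omega_0^\dagger=\Omega_0$. For odd $m$, these matrices satisfy \eqref{gram} with $\Xi=\Theta=\Theta_0$ and with $\dagger$ in place of $\top$. Moreover,
\[
-\Theta_0\Omega_0^{-1}\Theta_0^\dagger=\operatorname{diag}(\phi,\phi^\top).
\]
Choose a complex matrix $L$ with $L^\top L=\Pi$. Then $(LXL^{-1})^\top=LX^\dagger L^{-1}$ for all $X$. Conjugating $\Theta_0$ and $\Omega_0$ by $L$ shows that $v=L\operatorname{diag}(\phi,\phi^\top)L^{-1}$ is a symmetric quasi-Grammian, and $F(v)\ne0$.
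\end{proof}

In particular, the second field in the odd KP system of \cite{dmh09} cannot be removed by differentiation and polynomial elimination, even on the symmetric solutions.

\section{Conclusion and Discussion}

We have determined all polynomial dispersion relations for which the NC direct method yields an equation for the quasi-Wronskian alone. There are exactly two minimal degree sets: $\{1,2,3\}$, which gives ncKP, and $\{1,2,4,5\}$, which gives \eqref{new}. If the degree set contains neither, the nonlinear terms can never be cancelled completely. For the extension to the NC CKP hierarchy proposed in \cite{li25}, this means that polynomials in the derivatives of $v$ do not suffice, and something more, such as a second field or nonlocal terms, is required.

The classification concerns polynomial equations that hold for all matrix sizes. We have not treated equations involving inverses of derivatives, or the ncKdV and ncBoussinesq reductions, where constraints on the seeds create further equations. It also remains open whether $10$ is the least weight of a closed equation without $t_3$, and how to generate all closed equations in $t_1,t_2,t_4,t_5$.

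\appendix
\section{Derivative Formulas}

We give the computations behind \eqref{kp}--\eqref{plus}. The first values of $H_k$ are
\begin{align*}
H_1&=v_1,\qquad H_2=\tfrac12(v_2+v_{11}),\qquad H_3=\tfrac13v_3+\tfrac12v_{12}+\tfrac16v_{111},\\
H_4&=\tfrac14v_4+\tfrac13v_{13}+\tfrac18v_{22}+\tfrac14v_{112}+\tfrac1{24}v_{1111},\\
H_5&=\tfrac15v_5+\tfrac14v_{14}+\tfrac16v_{23}+\tfrac16v_{113}+\tfrac18v_{122}+\tfrac1{12}v_{1112}+\tfrac1{120}v_{11111}.
\end{align*}
Formula \eqref{ell} gives
\[
\ell_1=\tfrac12(v_2+v_{11}),\qquad \ell_2=\tfrac23v_3+\tfrac12v_{12}-\tfrac16v_{111}+v_1^2,
\]
and \eqref{cross} with $k=2$ is \eqref{kp}.

Next, writing $\frac23v_{13}=\frac12v_{13}+\frac16N$, we have
\begin{align*}
\ell_3&=\tfrac34v_4+\tfrac23v_{13}-\tfrac18v_{22}-\tfrac14v_{112}-\tfrac1{24}v_{1111}+\tfrac12v_1(v_2+v_{11})+v_2v_1\\
&=\tfrac34v_4+\tfrac12v_{13}-\tfrac14v_{112}+\tfrac14[v_1,v_{11}]+\tfrac34\{v_1,v_2\}.
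\end{align*}
Then \eqref{cross} with $k=3$, multiplied by $4$, is \eqref{djkm}.

Finally,
\begin{align*}
\ell_4={}&\tfrac45v_5+\tfrac34v_{14}-\tfrac16v_{23}-\tfrac16v_{113}-\tfrac18v_{122}-\tfrac1{12}v_{1112}-\tfrac1{120}v_{11111}\\
&+v_1\big(\tfrac13v_3+\tfrac12v_{12}+\tfrac16v_{111}\big)+\tfrac12v_2(v_2+v_{11})+v_3v_1 .
\end{align*}
By \eqref{kp} and \eqref{djkm},
\begin{align*}
-\tfrac16v_{113}&=-\tfrac18v_{122}-\tfrac1{24}v_{11111}+\tfrac14\{v_1,v_{111}\}+\tfrac12v_{11}^2-\tfrac14\partial_1[v_1,v_2],\\
-\tfrac16v_{23}&=\tfrac13[v_1,v_3]-\tfrac14v_{14}+\tfrac1{12}v_{1112}-\tfrac1{12}[v_1,v_{111}]-\tfrac14\partial_1\{v_1,v_2\}.
\end{align*}
Substitution gives
\begin{gather*}
\ell_4=\tfrac45v_5+\tfrac12v_{14}-\tfrac14v_{122}-\tfrac1{20}v_{11111}+\tfrac23\{v_1,v_3\}+Y,\\
Y=\tfrac13\{v_1,v_{111}\}+\tfrac12\big(v_{11}^2+v_2^2+[v_2,v_{11}]\big).
\end{gather*}
Hence \eqref{cross} with $k=4$ reads
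\[
\tfrac45v_{15}-\tfrac12v_{24}-\tfrac14v_{1122}-\tfrac1{20}v_{111111}+\tfrac23\{v_{11},v_3\}+\tfrac23\{v_1,N\}+\partial_1Y=[v_1,v_4].
\]
Solving for $\{v_{11},v_3\}$ yields \eqref{plus}.

\begin{thebibliography}{99}

\bibitem{amitsur50}
S. A. Amitsur and J. Levitzki. Minimal identities for algebras. \emph{Proc. Amer. Math. Soc.}, 1 (1950), 449--463.

\bibitem{blower25}
G. Blower and S. J. A. Malham. The noncommutative KP hierarchy and its solution via descent algebra. arXiv:2510.01352 (2025).

\bibitem{cohn06}
P. M. Cohn. \emph{Free Ideal Rings and Localization in General Rings.} Cambridge University Press, 2006.

\bibitem{dmh05}
A. Dimakis and F. M\"uller-Hoissen. An algebraic scheme associated with the noncommutative KP hierarchy and some of its extensions. \emph{J. Phys. A}, 38 (2005), 5453. arXiv:nlin/0501003.

\bibitem{dmh07}
A. Dimakis and F. M\"uller-Hoissen. Burgers and KP hierarchies: a functional representation approach. \emph{Theor. Math. Phys.}, 152 (2007), 933. arXiv:nlin/0610045.

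\bibitem{dmh09}
A. Dimakis and F. M\"uller-Hoissen. BKP and CKP revisited: the odd KP system. \emph{Inverse Probl.}, 25 (2009), 045001. arXiv:0810.0757.

\bibitem{dmh10}
A. Dimakis and F. M\"uller-Hoissen. Quasi-symmetric functions and the KP hierarchy. \emph{J. Pure Appl. Algebra}, 214 (2010), 449. arXiv:0901.2562.

\bibitem{etingof97}
P. Etingof, I. Gelfand and V. Retakh. Factorization of differential operators, quasideterminants, and nonabelian Toda field equations. \emph{Math. Res. Lett.}, 4 (1997), 413--425.

\bibitem{gelfand05}
I. Gelfand, S. Gelfand, V. Retakh and R. L. Wilson. Quasideterminants. \emph{Adv. Math.}, 193 (2005), 56--141.

\bibitem{gilson07}
C. R. Gilson and J. J. C. Nimmo. On a direct approach to quasideterminant solutions of a noncommutative KP equation. \emph{J. Phys. A}, 40 (2007), 3839.

\bibitem{hirota04}
R. Hirota. \emph{The Direct Method in Soliton Theory.} Cambridge University Press, 2004.

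\bibitem{li25}
S.-H. Li, S.-F. Shen, G.-F. Yu and J.-Y. Zhang. A direct method in noncommutative integrable systems. arXiv:2506.18661 (2025).

\bibitem{olver98}
P. J. Olver and V. V. Sokolov. Integrable evolution equations on associative algebras. \emph{Comm. Math. Phys.}, 193 (1998), 245--268.

\bibitem{zhang26}
J.-Y. Zhang, S.-H. Li and S.-F. Shen. A twisted Marchenko lemma and applications. arXiv:2610.28233 (2026).

\end{thebibliography}
\end{document}
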